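\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\oo}{{\circ}}
\newcommand{\bb}{{\bullet}}
\newcommand{\st}{{\ast}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ST}{\mathbf{ST}(n,\lambda)}

\begin{document}

\title{A short proof of the triangularity of the global basis of an irreducible $U_q(sp_{2n})$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lecouvey's theorem that the canonical basis of an irreducible finite-dimensional $U_q(sp_{2n})$-module is unitriangular on the basis of tabloids. The proof also yields an algorithm for computing this basis.
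\end{abstract}

\section{Introduction}

Every irreducible finite-dimensional module over a quantum algebra $U_q(\mathfrak g)$ has a distinguished basis, the canonical basis of Lusztig \cite{Lu} or global crystal basis of Kashiwara \cite{Ka}. It is singled out by a congruence at $q=0$ and by invariance under the bar involution, which exchanges $q$ and $q^{-1}$. Finding its coordinates in a concrete model of the module is a separate problem.

This note concerns $\mathfrak g=sp_{2n}$. Building on the work of Leclerc and Toffin \cite{LT} for $sl_n$ and of Marsh \cite{Ma} for fundamental modules, Lecouvey \cite{Lec} embedded the irreducible module $V(\lambda)$ in a tensor product $W(\lambda)$ with a basis $\{v_\tau\}$ indexed by tabloids. His main theorem says that the canonical basis vector $G(T)$ attached to a symplectic tableau $T$ is $v_T$ plus a $q\mathbb Z[q]$-combination of lexicographically smaller $v_\tau$ of the same weight. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

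We know of two earlier approaches. Lecouvey attaches to each $T$ a monomial in the divided powers by a rewriting procedure. He checks that the procedure stays among symplectic tableaux, follows the lexicographic order through each step, and then corrects the monomials. De Graaf \cite{dG} proves a triangularity theorem in all types, taking the canonical bases of the tensor factors as given. He uses the quasi-$R$-matrix and Lusztig's canonical basis of a tensor product \cite[27.3]{Lu}, and his algorithm also needs a monomial basis built from the path model. R\"ohrich's recent comparison of the canonical basis with path monomials \cite{Ro} works in the same framework.

Our proof rests on one statement: \emph{a bar-invariant vector of $V(\lambda)$ has a bar-invariant leading coefficient}. The theorem follows at once, because a bar-invariant polynomial in $q$ is constant. For one column, the statement is read off from a closed formula. To pass from $m-1$ columns to $m$, we apply raising operators and then project all tensor factors but the first onto their highest weight vector. Both operations commute with the bar involution. This step needs no monomial basis, no quasi-$R$-matrix and no involution on $W(\lambda)$, and the conditions on adjacent columns of a tableau play no part in it. The same statement shows that Gaussian elimination preserves bar-invariance, which gives an algorithm. Besides elementary representation theory we use only the three theorems recalled in Section 2, which define the vectors $G(T)$ and their labels.

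Several ingredients are borrowed. The modules $W(\lambda)$ and the closed formula are Lecouvey's, and we prove what we need about them. Our induction for one column is a variant of Marsh's algorithm. Formulas of the same shape, written with matchings, are found in Leclerc and Miyachi \cite{LM} for type $A$ and in Bodish and Tubbenhauer \cite{BT} for type $C$. The projection onto a highest weight vector occurs in \cite{Ka}, and Tingley \cite{Ti} uses it when constructing bar involutions on tensor products. The correction step of the algorithm goes back to Lascoux, Leclerc and Thibon \cite{LLT}.

\section{Background}

We fix notation and state the results that will be quoted. A general reference is \cite{Jan}.

\subsection{The quantum algebra $U_q(sp_{2n})$}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard orthonormal basis of the weight lattice $\mathbb Z^n$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=2\epsilon_n$. The fundamental weights are $\Lambda_p=\epsilon_1+\dots+\epsilon_p$. Put $q_i=q$ for $i<n$, $q_n=q^2$, and $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. The $\mathbb Q(q)$-algebra $U_q(sp_{2n})$ has generators $e_i,f_i,t_i^{\pm1}$, where the $t_i$ commute and
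\begin{gather*}
t_ie_jt_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j,\qquad
t_if_jt_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\\
\sum_{a+b=1-a_{ij}}(-1)^ae_i^{(a)}e_je_i^{(b)}
=\sum_{a+b=1-a_{ij}}(-1)^af_i^{(a)}f_jf_i^{(b)}=0\qquad(i\ne j).
\end{gather*}
Here $e_i^{(a)}$ and $f_i^{(a)}$ are the divided powers with parameter $q_i$. We write $U_i$ for the subalgebra generated by $e_i,f_i,t_i^{\pm1}$.

All modules are finite-dimensional and graded by weights, with $t_i$ acting in weight $\mu$ by $q^{(\alpha_i,\mu)}$. A nonzero vector $v_\lambda$ of weight $\lambda$ killed by all the $e_i$ generates an irreducible module $V(\lambda)$. This module is spanned by the vectors $f_{i_1}\cdots f_{i_k}v_\lambda$, and its only vectors killed by all the $e_i$ are the multiples of $v_\lambda$.

On a tensor product, $t_i$ acts as $t_i\otimes t_i$ and
\begin{align}
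e_i(u\otimes x)&=u\otimes e_ix+e_iu\otimes t_i^{-1}x,\label{cope}\\
f_i(u\otimes x)&=f_iu\otimes x+t_iu\otimes f_ix.\label{copf}
\end{align}
The $q$-binomial theorem then gives
\begin{equation}\label{copdiv}
f_i^{(k)}(u\otimes x)=\sum_{a+b=k}q_i^{-ab}\,f_i^{(a)}t_i^{\,b}u\otimes f_i^{(b)}x .
\end{equation}

\subsection{Crystal bases and symplectic tableaux}

Kashiwara's operator $\widetilde f_i$ on a $U_i$-module is the linear map sending $f_i^{(k)}u$ to $f_i^{(k+1)}u$ whenever $u$ is a weight vector with $e_iu=0$ and $f_i^{(k)}u\neq0$. Let $A_0\subset\mathbb Q(q)$ be the ring of functions regular at $q=0$. Let $L(\lambda)$ be the $A_0$-span of the vectors $\widetilde f_{i_1}\cdots\widetilde f_{i_k}v_\lambda$, and let $B(\lambda)$ be the set of their nonzero classes in $L(\lambda)/qL(\lambda)$.

The \emph{signature rule} acts on a sequence of signs as follows. Cancel adjacent pairs $+-$ as long as possible, and change the leftmost surviving $+$ into $-$. If no $+$ survives, the result is $0$. We need a special case of the tensor product theorem \cite{Ka}, \cite[Theorem 9.17]{Jan}.

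\begin{theorem}[Kashiwara]\label{tensor}
Consider a tensor product of $U_i$-modules, each of which is either one-dimensional and trivial, or two-dimensional with basis $v_+$, $v_-=f_iv_+$. The $A_0$-span of the pure tensors of basis vectors is stable under $\widetilde f_i$. Modulo $q$, this operator acts on them by the signature rule, the trivial factors being ignored.
\end{theorem}

We use the alphabet $\mathcal C_n=\{1<\dots<n<\bar n<\dots<\bar1\}$, where $j$ has weight $\epsilon_j$ and $\bar j$ has weight $-\epsilon_j$. For $i<n$, give the sign $+$ to the letters $i,\overline{i+1}$ and the sign $-$ to $i+1,\bar i$. For $i=n$, give $+$ to $n$ and $-$ to $\bar n$. Then $\widetilde f_i$ acts on words by the signature rule, the selected letter being replaced by its successor.

A \emph{column} of height $p$ is a $p$-element subset $C\subset\mathcal C_n$, and its reading $\w(C)$ lists it in increasing order. Put $C_p^0=\{1,\dots,p\}$. The \emph{code} of $C$ is the sequence of $n$ symbols whose $j$-th term is
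\[
\up\ \text{ if } C\cap\{j,\bar j\}=\{j\},\qquad
\dn\ \text{ if it is }\{\bar j\},\qquad
\bb\ \text{ if it is }\{j,\bar j\},\qquad
\oo\ \text{ if it is empty}.
\]
Regard $\oo$ as an opening bracket and $\bb$ as a closing bracket, and match them in the usual way, ignoring the arrows. The positions $u<z$ of a matched pair form an \emph{arc}.

\begin{definition}
A column $C$ is \emph{admissible} if every $\bb$ in its code is matched. In that case $lC$ is obtained from $C$ by replacing $z$ by $u$ for every arc $(u,z)$, and $rC$ by replacing $\bar z$ by $\bar u$ for every arc $(u,z)$.
\end{definition}

This agrees with \cite{Lec}: scanning the code from right to left shows that the left ends of the arcs form the set called $J_C$ there.

Let $\lambda=\sum\lambda_p\Lambda_p$ be dominant. A \emph{tabloid} of shape $\lambda$ is a sequence $\tau=C_1\cdots C_m$ of columns of weakly decreasing heights, with $\lambda_p$ columns of height $p$. Its reading is $\w(\tau)=\w(C_m)\cdots\w(C_1)$, and its weight is the sum of the weights of its letters. We write $\sigma\trianglelefteq\tau$ if $\w(\sigma)\le\w(\tau)$ in the lexicographic order. In particular this orders the columns of a given height.

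A tabloid is a \emph{symplectic tableau} if its columns are admissible and, for all $j<m$, the rows of the two-column array $(rC_j)(lC_{j+1})$ weakly increase. Let $\ST$ be the set of symplectic tableaux of shape $\lambda$, and let $T_\lambda$ be the one whose columns are all of the form $C_p^0$. The next theorem is from \cite{KN}; see \cite{Sh} for this form of the tableaux.

\begin{theorem}[Kashiwara--Nakashima]\label{KN}
There is a bijection $B(\lambda)\to\ST$ which sends the class of $\widetilde f_{i_1}\cdots\widetilde f_{i_k}v_\lambda$, when it is nonzero, to the tableau with reading $\widetilde f_{i_1}\cdots\widetilde f_{i_k}\w(T_\lambda)$.
\end{theorem}

\subsection{Canonical bases}

For $c\in\mathbb Q(q)$ put $\bar c(q)=c(q^{-1})$. The \emph{bar involution} of $V(\lambda)$ is the additive map $v\mapsto\bar v$ which fixes $v_\lambda$, commutes with all $e_i$ and $f_i$, and satisfies $\overline{cv}=\bar c\,\bar v$. It preserves the weight spaces. Let $V_{\mathbb Z}(\lambda)$ be the $\mathbb Z[q,q^{-1}]$-span of the vectors $f_{i_1}^{(a_1)}\cdots f_{i_k}^{(a_k)}v_\lambda$. We quote the existence of the canonical basis in its integral form \cite[\S7]{Ka}, \cite[Theorem 11.10]{Jan}.

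\begin{theorem}[Kashiwara]\label{global}
For each $b\in B(\lambda)$ there is a unique bar-invariant vector $G(b)\in V_{\mathbb Z}(\lambda)\cap L(\lambda)$ whose class modulo $qL(\lambda)$ is $b$. The $G(b)$ are weight vectors and form a basis of $V(\lambda)$.
\end{theorem}

We write $G(T)$ for $G(b)$ when $b$ corresponds to $T\in\ST$.

\section{Fundamental modules}

\subsection{The module $W(\Lambda_p)$}

Let $E_a^+$ have a basis $\{v_X\}$ indexed by the $a$-element subsets of $\{1,\dots,n\}$. For $i<n$, let $f_i$ replace $i$ by $i+1$ in $X$, and let $e_i$ do the reverse. The result is $0$ if the old letter is absent or the new one is already present. Define $E_b^-$ in the same way on barred letters, with $f_i$ replacing $\overline{i+1}$ by $\bar i$. These are the usual minuscule or trivial $U_q(sl_n)$-modules. Following \cite{Lec}, put
\[
W(\Lambda_p)=\bigoplus_{a+b=p}E_a^+\otimes E_b^-,\qquad v_C=v_{C_+}\otimes v_{C_-},
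\]
where $C_+$ and $C_-$ are the unbarred and barred parts of a column $C$ of height $p$. The vector $v_C$ has the weight of $C$. Let $f_n$ replace $n$ by $\bar n$ in $C$ and let $e_n$ do the reverse, with the same convention about $0$.

\begin{lemma}
These operators make $W(\Lambda_p)$ a $U_q(sp_{2n})$-module.
\end{lemma}

\begin{proof}
The relations with $t_ie_jt_i^{-1}$ and $t_if_jt_i^{-1}$ hold because $e_j$ and $f_j$ shift weights by $\pm\alpha_j$. The relations with both indices below $n$ hold by construction, and the formula for $[e_n,f_n]$ is immediate. For $i\le n-2$, the operators $e_i,f_i$ involve only positions $i,i+1$ of the code, so they commute with $e_n,f_n$.

There remain the commutators and Serre relations with indices $n-1$ and $n$. Each monomial in these relations shifts weights by
\[
\pm(\alpha_n-\alpha_{n-1}),\qquad\pm(\alpha_{n-1}+2\alpha_n)\qquad\text{or}\qquad\pm(3\alpha_{n-1}+\alpha_n).
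\]
Each of these vectors has a coordinate $\pm3$, whereas the weights of columns have coordinates in $\{-1,0,1\}$. So every such monomial acts as $0$.
\end{proof}

Since $e_i$ replaces a letter by its predecessor, we have
\begin{equation}\label{lower}
e_iv_C\in\operatorname{span}\{v_D: D\vartriangleleft C\}.
\end{equation}
In particular $v_{\Lambda_p}=v_{C_p^0}$ is killed by all the $e_i$, and it generates a copy of $V(\Lambda_p)$ inside $W(\Lambda_p)$.

We shall use the following consequences of (\ref{copf}). We display only positions $i,i+1$ of the code (only position $n$ in the last formula), and $\st$ stands for either $\oo$ or $\bb$:
\begin{equation}\label{moves}
\begin{gathered}
f_i(\up\st)=(\st\up),\qquad f_i(\st\dn)=(\dn\st),\qquad f_i^{(2)}(\up\dn)=(\dn\up),\\
f_i(\up\dn)=(\oo\bb)+q\,(\bb\oo),\qquad f_n(\up)=(\dn).
\end{gathered}
\end{equation}

\subsection{A bar-invariant basis of $V(\Lambda_p)$}

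Let $C$ be an admissible column of height $p$. For a set $X$ of arcs of $C$, let $C_X$ be the column obtained by exchanging the two symbols at the ends of each arc in $X$. Put
\[
g(C)=\sum_Xq^{|X|}\,v_{C_X},
\]
where $X$ runs over all sets of arcs of $C$.

\begin{example}
For $n=5$, the column $C=\{2,4,5,\bar5,\bar4\}$ has code $\oo\up\oo\bb\bb$ and arcs $(3,4)$, $(1,5)$. Thus
\[
g(C)=(\oo\up\oo\bb\bb)+q\,(\oo\up\bb\oo\bb)+q\,(\bb\up\oo\bb\oo)+q^2(\bb\up\bb\oo\oo).
\]
\end{example}

\begin{proposition}\label{column}
The vector $g(C)$ lies in $V(\Lambda_p)$ and is bar-invariant.
\end{proposition}

\begin{proof}
We use descending induction on the weight of $C$. We have $g(C_p^0)=v_{\Lambda_p}$. If $C\ne C_p^0$, its code contains one of
\[
\st\up,\qquad\dn\st,\qquad\dn\up,\qquad\oo\bb,\qquad\text{a final }\dn.
\]
Indeed, suppose it contains none. Looking at the last $\dn$ shows that there is no $\dn$. Then every $\up$ precedes every bracket. The first $\bb$, being matched, would directly follow a $\oo$, so there is no $\bb$. Hence $C=C_p^0$.

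Choose one such factor and replace it by $\up\st$, $\st\dn$, $\up\dn$, $\up\dn$ or $\up$ respectively. This gives a column $C'$ of height $p$ and higher weight. The sequence of brackets is unchanged, except in the fourth case. There an adjacent matched pair is deleted, which does not affect the other matchings. So $C'$ is admissible.

All terms of $g(C')$ have their arrows in the same places, so a single formula of (\ref{moves}) applies to all of them. In the fourth case it inserts the missing arc in its two states $\oo\bb$ and $\bb\oo$, with coefficients $1$ and $q$. In the other cases it preserves the coefficient and the sequence of brackets of each term. Therefore $g(C)=f_i^{(k)}g(C')$ for some $i$ and some $k\in\{1,2\}$, and the induction hypothesis applies.
\end{proof}

The \emph{leading coefficient} of a nonzero vector $\sum c_Cv_C$ is $c_C$ for the largest $C$ with $c_C\neq0$.

\begin{corollary}\label{base}
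A nonzero bar-invariant vector of $V(\Lambda_p)$ has a bar-invariant leading coefficient.
\end{corollary}

\begin{proof}
If $X\ne\emptyset$, the smallest letter in which $C_X$ and $C$ differ is the left end of an arc, and it belongs to $C_X$. So $C_X\vartriangleleft C$, and $g(C)$ is $v_C$ plus smaller terms. The $g(C)$ are therefore independent. By Theorems \ref{KN} and \ref{global} their number is $\dim V(\Lambda_p)$, so they form a basis. If $v=\sum a_Cg(C)$ is bar-invariant, so is each $a_C$, by Proposition \ref{column}. The leading coefficient of $v$ is $a_C$ for the largest $C$ with $a_C\ne0$.
\end{proof}

\section{The canonical basis of $V(\lambda)$}

\subsection{The module $W(\lambda)$}

The module
\[
W(\lambda)=W(\Lambda_1)^{\otimes\lambda_1}\otimes\dots\otimes W(\Lambda_n)^{\otimes\lambda_n}
\]
has the basis $v_\tau=v_{C_m}\otimes\dots\otimes v_{C_1}$, indexed by the tabloids $\tau=C_1\cdots C_m$ of shape $\lambda$. We identify $V(\lambda)$ with the submodule generated by $v_\lambda=v_{T_\lambda}$.

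\begin{lemma}\label{congr}
For $T\in\ST$ we have $G(T)\in v_T+\sum_\tau q\mathbb Z[q]\,v_\tau$.
\end{lemma}

\begin{proof}
Fix $i$. For $i<n$, each $E_a^\pm$ is a direct sum of trivial and two-dimensional $U_i$-modules spanned by basis vectors. For $i=n$, the same is true of each $W(\Lambda_p)$. So $W(\lambda)$ is a direct sum of $U_i$-modules as in Theorem \ref{tensor}, and the pure tensors are the $v_\tau$. The signs of $v_\tau$ are those of $\w(\tau)$ with some adjacent pairs $+-$ removed, namely the pairs $(i,i+1)$, $(\overline{i+1},\bar i)$ or $(n,\bar n)$ lying in one column. Removing them does not affect the signature rule.

Hence $\mathcal L=\bigoplus A_0v_\tau$ is stable under every $\widetilde f_i$, and modulo $q\mathcal L$ this operator acts on $v_\tau$ as it does on $\w(\tau)$. It follows that $L(\lambda)\subset\mathcal L$ and, by Theorems \ref{KN} and \ref{global}, that $G(T)\equiv v_T \pmod{q\mathcal L}$.

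The same decomposition and (\ref{copdiv}) show that every $f_i^{(k)}$ preserves $\bigoplus\mathbb Z[q,q^{-1}]v_\tau$. As $G(T)\in V_{\mathbb Z}(\lambda)$, its coordinates lie in $\mathbb Z[q,q^{-1}]\cap A_0=\mathbb Z[q]$.
\end{proof}

\subsection{Leading coefficients}

The \emph{leading tabloid} of a nonzero vector $\sum c_\tau v_\tau$ is the largest $\tau$ with $c_\tau\ne0$, and this $c_\tau$ is its \emph{leading coefficient}.

Suppose $\lambda\neq0$, and write $\lambda=\Lambda_p+\nu$ with $p$ the least index such that $\lambda_p>0$. Then $W(\lambda)=W(\Lambda_p)\otimes W(\nu)$ and $v_\lambda=v_{\Lambda_p}\otimes v_\nu$, so $V(\lambda)\subset W(\Lambda_p)\otimes V(\nu)$. Let $\phi$ be the linear form on $V(\nu)$ with $\phi(v_\nu)=1$ which vanishes on the other weight spaces. It satisfies $\phi(\bar x)=\overline{\phi(x)}$. Put
\[
\pi=\mathrm{id}\otimes\phi:\ W(\Lambda_p)\otimes V(\nu)\longrightarrow W(\Lambda_p).
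\]
Below, $E$ denotes a product of generators $e_i$, possibly empty.

\begin{lemma}\label{proj}
{\rm(i)} The map $\pi$ sends $V(\lambda)$ to $V(\Lambda_p)$ and commutes with their bar involutions.

{\rm(ii)} If $x\in V(\nu)$ and $\phi(Ex)=0$ for every $E$, then $x=0$.
\end{lemma}

\begin{proof}
(i) Since $\phi f_i=0$, formula (\ref{copf}) shows that $\pi$ commutes with $f_i$. So $\pi$ sends the bar-invariant vector $f_{i_1}\cdots f_{i_k}v_\lambda$ to the bar-invariant vector $f_{i_1}\cdots f_{i_k}v_{\Lambda_p}$. The former vectors span $V(\lambda)$.

(ii) If $x\ne0$, take $E$ of maximal length with $Ex\ne0$. Then $Ex$ is killed by all the $e_i$, so it is a nonzero multiple of $v_\nu$.
\end{proof}

\begin{proposition}\label{key}
A nonzero bar-invariant vector of $V(\lambda)$ has a bar-invariant leading coefficient.
\end{proposition}

\begin{proof}
We use induction on the number of columns, the case $\lambda=0$ being trivial. Write the vector as
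\[
v=v_C\otimes x+\sum_{D\vartriangleleft C}v_D\otimes x_D,\qquad x,x_D\in V(\nu),\quad x\ne0.
\]
The order on tabloids compares the first tensor factors first, so $v$ and $x$ have the same leading coefficient. By induction it suffices to show that $\bar x=x$.

By (\ref{cope}) and (\ref{lower}), for every $E$ the vector $Ev$ is $v_C\otimes Ex$ plus terms whose first factor is some $v_D$ with $D\vartriangleleft C$. Therefore
\[
\pi(Ev)\in\phi(Ex)\,v_C+\operatorname{span}\{v_D:D\vartriangleleft C\}.
\]
Now $Ev$ is bar-invariant, so $\pi(Ev)$ is a bar-invariant vector of $V(\Lambda_p)$ by Lemma \ref{proj}(i). The scalar $\phi(Ex)$ is either zero or the leading coefficient of this vector. By Corollary \ref{base},
\[
\phi(Ex)=\overline{\phi(Ex)}=\phi(E\bar x).
\]
This holds for every $E$, so $x=\bar x$ by Lemma \ref{proj}(ii).
\end{proof}

\begin{remark}
The proof uses only two facts about the first factor, (\ref{lower}) and Corollary \ref{base}. Both are evident for an irreducible module of any type with its canonical basis, listed so that higher weights come first. The same argument can therefore replace the quasi-$R$-matrix in the proof of triangularity for $V(\lambda)$ in \cite[Section 3]{dG}.
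\end{remark}

\subsection{Expansion of $\{G(T)\}$ on $\{v_\tau\}$}

We can now prove the main theorem of \cite{Lec}.

\begin{theorem}[Lecouvey]\label{main}
For $T\in\ST$, write $G(T)=\sum_\tau d_{\tau,T}(q)\,v_\tau$. Then

{\rm(i)} every $d_{\tau,T}(q)$ belongs to $\mathbb Z[q]$;

{\rm(ii)} $d_{T,T}(q)=1$, and $d_{\tau,T}(0)=0$ when $\tau\ne T$;

{\rm(iii)} if $d_{\tau,T}(q)\ne0$, then $\tau$ has the weight of $T$ and $\tau\trianglelefteq T$.
\end{theorem}

\begin{proof}
Lemma \ref{congr} gives (i) and $d_{\tau,T}(0)=\delta_{\tau,T}$. Let $\sigma$ be the leading tabloid of $G(T)$. By Proposition \ref{key}, the nonzero polynomial $d_{\sigma,T}(q)$ is bar-invariant, hence constant. So $d_{\sigma,T}(q)=d_{\sigma,T}(0)=\delta_{\sigma,T}$, which forces $\sigma=T$ and $d_{T,T}(q)=1$. Finally $G(T)$ is a weight vector in which $v_T$ occurs, so all its terms have the weight of $T$.
\end{proof}

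Lecouvey's formula for the fundamental modules also follows.

\begin{corollary}
For every admissible column $C$ we have $G(C)=g(C)$.
\end{corollary}

\begin{proof}
The difference is a bar-invariant vector of $V(\Lambda_p)$ with coordinates in $q\mathbb Z[q]$. No nonzero element of $q\mathbb Z[q]$ is bar-invariant, so the difference vanishes by Corollary \ref{base}.
\end{proof}

\subsection{The algorithm}

We compute the $G(T)$ one weight space at a time, starting from $G(T_\lambda)=v_{T_\lambda}$. Let $\mu\ne\lambda$ be a weight of $V(\lambda)$, and suppose the canonical basis is known in the weights $\mu+\alpha_i$. To \emph{normalize} a vector means to discard it if it is zero, and otherwise to divide it by its leading coefficient.

\medskip\noindent\textbf{Step 1.} List and normalize the vectors $f_iG(S)$, for all $i$ and all symplectic tableaux $S$ of weight $\mu+\alpha_i$. While two vectors of the list have the same leading tabloid, replace one of them by their normalized difference. At the end, call $A(T)$ the vector with leading tabloid $T$.

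\medskip\noindent\textbf{Step 2.} Take these tabloids $T$ in increasing order. For each one, start from $Y=A(T)$ and run through the earlier ones $S\vartriangleleft T$ in decreasing order. Let $c$ be the coefficient of $v_S$ in $Y$, and let $d$ be the sum of the terms of positive degree in $c-\bar c$. Replace $Y$ by $Y-(c-d)\,G(S)$.

\begin{proposition}
Step 1 produces one vector $A(T)$ for each $T\in\ST$ of weight $\mu$, and no others. In Step 2, $c-\bar c$ is always a Laurent polynomial, and the final value of $Y$ is $G(T)$.
\end{proposition}

\begin{proof}
The vectors $f_iG(S)$ are bar-invariant and span the weight space $V(\lambda)_\mu$. Step 1 preserves the span, and it preserves bar-invariance by Proposition \ref{key}. It terminates because each subtraction lowers a leading tabloid or removes a vector. The result is a basis of $V(\lambda)_\mu$ with distinct leading tabloids. By Theorem \ref{main}, these are exactly the symplectic tableaux of weight $\mu$, and
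\[
A(T)=G(T)+\sum_{S\vartriangleleft T}\gamma_S\,G(S),\qquad\gamma_S\in\mathbb Q(q).
\]
Bar-invariance gives $\overline{\gamma_S}=\gamma_S$. Suppose that when Step 2 reaches $S$, the terms of this sum with index larger than $S$ have been removed. Then $c=d_{S,T}(q)+\gamma_S$ by Theorem \ref{main}, so $c-\bar c=d_{S,T}(q)-d_{S,T}(q^{-1})$. Since $d_{S,T}(q)\in q\mathbb Z[q]$, we get $d=d_{S,T}(q)$ and $c-d=\gamma_S$. The term of index $S$ is thus removed in its turn.
\end{proof}

In \cite{Lec} the role of the $A(T)$ is played by explicit monomials. We do not reprove their triangularity, since neither the theorem nor the algorithm above needs it. Step 1 uses division in $\mathbb Q(q)$, and we make no claim that it is faster.

\section{Example}

Take $n=2$, $\lambda=\Lambda_1+2\Lambda_2$ and $\mu=\lambda-\alpha_1-2\alpha_2$. In $W(\Lambda_2)$ put
\[
a=v_{\{1,2\}},\qquad b=f_2a=v_{\{1,\bar2\}},\qquad z=f_1b=v_{\{2,\bar2\}}+q\,v_{\{1,\bar1\}}.
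\]
For a letter $x$, write $[x,y,y']$ for $v_{\{x\}}\otimes y\otimes y'$, so that $v_\lambda=[1,a,a]$. The canonical basis vectors of weights $\mu+\alpha_1$ and $\mu+\alpha_2$ are $f_2^{(2)}v_\lambda$, $f_1f_2v_\lambda$ and $f_2f_1v_\lambda$. Step 1 starts from
\begin{align*}
X_1=f_1f_2^{(2)}v_\lambda&=[2,b,b]+q[1,z,b]+q^3[1,b,z],\\
X_2=f_2f_1f_2v_\lambda&=[\bar2,b,a]+q^2[\bar2,a,b]+(1+q^4)[2,b,b]+q[1,z,b]+q^3[1,b,z],\\
X_3=f_2^2f_1v_\lambda&=(q^2+q^{-2})\bigl([\bar2,b,a]+q^2[\bar2,a,b]+q^4[2,b,b]\bigr).
\end{align*}
The leading coefficients are $1$, $1$ and $q^2+q^{-2}$, all bar-invariant as Proposition \ref{key} predicts. The normalization of $X_3$ is $X_2-X_1$, so it can be eliminated. We are left with $A(S)=X_1$ and $A(T)=X_2$, where
\[
S=\begin{array}{ccc}1&1&2\\ \bar2&\bar2&\end{array}
\qquad\vartriangleleft\qquad
T=\begin{array}{ccc}1&1&\bar2\\ 2&\bar2&\end{array}.
\]
Step 2 first gives $G(S)=X_1$. For $T$ we find $c=1+q^4$ and $d=q^4$, so
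\[
G(T)=X_2-X_1=[\bar2,b,a]+q^2[\bar2,a,b]+q^4[2,b,b].
\]

\end{document}
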